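\documentclass[11pt, reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\can}{\xi_{\mathrm{can}}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{conj}[teo]{Conjecture}

\begin{document}
\title[Brieskorn spheres and the Bogomolov-Miyaoka-Yau inequality]{Brieskorn spheres, rational homology balls and \\ the symplectic Bogomolov-Miyaoka-Yau inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spheres $\Sigma(2,3,6k+1)$ form the only infinite family of Brieskorn spheres whose Milnor fillable structure is not known to be free of rational homology ball symplectic fillings. We prove that such a filling, for a single $k\geq6$, produces a closed symplectic $4$-manifold with $b_2^+>1$ and $c_1^2>9\chi_h$. For a Stein filling and $k\geq15$ this manifold can be taken simply connected. Stein fillings for infinitely many $k$ would give simply connected symplectic manifolds with $b_2^-\leq19$ and unbounded $b_2^+$. Consequently, the symplectic Bogomolov-Miyaoka-Yau conjecture leaves at most four Brieskorn spheres whose Milnor fillable structure bounds a pseudo-convex domain in $\C^2$. This last statement is conditional: we do not prove that conjecture.
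\end{abstract}

\maketitle

\section{Introduction}
A \emph{symplectic filling} of a contact $3$-manifold $(Y,\xi)$ is a compact connected symplectic $4$-manifold, with oriented boundary $Y$, whose form is positive on $\xi$. When $Y$ is a homology sphere the form can be deformed so that the boundary becomes convex \cite{OO}, and we always assume that this has been done. The smallest fillings are the \emph{rational homology balls}, which have the rational homology of $D^4$. They matter for the geography of $4$-manifolds, because one can substitute them for larger fillings inside a closed symplectic manifold.

The \emph{Brieskorn sphere} $\Sigma(a_1,...,a_n)$ is the link of the Brieskorn complete intersection singularity with pairwise coprime exponents $a_i$. As a link it has a canonical orientation and a Milnor fillable contact structure $\can$. Interest in its small fillings goes back to the following conjecture \cite[Conjecture 3.3]{Gompf}.

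\begin{conj}[Gompf]\label{conj:Gompf}
The boundary of a pseudo-convex domain in $\C^2$ is never a Brieskorn sphere other than $S^3$, whichever orientation the sphere is given.
\end{conj}

A domain violating the conjecture would be a Stein homology ball. Mark and Tosun excluded such fillings for $-\Sigma(2,3,12n+1)$ in \cite{MT1}, and they ruled out contact type embeddings of canonically oriented Brieskorn spheres in the standard $\R^4$ in \cite{MT2}. For the Milnor fillable structure the strongest result is \cite[Theorems 1.4 and 1.5]{ACM}.

\begin{teo}[Alfieri-Cavallo-Matkovi\v c]\label{teo:ACM}
If a canonically oriented Brieskorn sphere $(Y,\can)$ has a rational homology ball symplectic filling, then $Y$ is $\Sigma(3,4,5)$, $\Sigma(2,5,7)$ or $\Sigma(2,3,6k+1)$ for some $k\geq1$.
\end{teo}

We write $Y_k=\Sigma(2,3,6k+1)$. For $k\leq4$ the manifold $Y_k$ bounds a smooth rational homology ball, which can be chosen contractible when $k=2,4$; see \cite{FS,AK,AL,Fickle}. Cavallo \cite{Cavallo} showed that the Akbulut-Kirby Mazur manifolds bounded by $Y_2$, $\Sigma(2,5,7)$ and $\Sigma(3,4,5)$ are not symplectic fillings. For odd $k$ the Rokhlin invariant of $Y_k$ is non-zero, and this excludes Stein rational homology balls, since these are integral homology balls \cite[Lemma 1.2]{ACM}. Both the correction term and $d_3(\can)$ vanish for every $k$, so the arguments of \cite{ACM} do not detect how large $k$ is.

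We show that large values of $k$ are controlled by a central problem of symplectic geography. For a closed symplectic $4$-manifold one has $c_1^2=2\chi+3\sigma$ and $\chi_h=(\chi+\sigma)/4$.

\begin{conj}[Symplectic Bogomolov-Miyaoka-Yau inequality]\label{conj:BMY}
Every closed symplectic $4$-manifold with $b_2^+>1$ satisfies $c_1^2\leq9\chi_h$.
\end{conj}

For simply connected manifolds the inequality reads $b_2^+\leq2b_2^-+1$, and this case was conjectured by Fintushel and Stern; see \cite{FHP,JP} for recent accounts. The case $b_2^-=0$ is known for manifolds without $1$-handles, by Hom and Lidman \cite{HL} and Yasui \cite{Yasui}.

\begin{teo}\label{teo:main}
Let $W$ be a symplectic filling of any contact structure on $Y_k$, and suppose that
\[\chi(W)-3\sigma(W)<k-\frac{29}{6}\:.\]
Then there is a closed symplectic $4$-manifold $X$ with $b_2^+(X)>1$ and $c_1^2(X)>9\chi_h(X)$. In particular, such an $X$ exists as soon as one $Y_k$ with $k\geq6$ has a rational homology ball symplectic filling.
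\end{teo}

For Stein fillings, which are the ones relevant to Conjecture \ref{conj:Gompf}, we can also control the fundamental group.

\begin{teo}\label{teo:Stein}
Suppose that $Y_k$ has a Stein filling which is a rational homology ball, and set $q=\lceil k/10\rceil$. Then there is a closed simply connected symplectic $4$-manifold with
\[b_2^+=2q+1\hspace{1cm}\text{and}\hspace{1cm}b_2^-=10+10q-k\leq19\:.\]
If $k\geq15$ then there is also a closed simply connected symplectic $4$-manifold with $c_1^2>9\chi_h$.
\end{teo}

Together with Theorem \ref{teo:ACM}, these results replace the infinite family by a short list.

\begin{cor}\label{cor:list}
Let $Y$ be a canonically oriented Brieskorn sphere.
\begin{enumerate}
\item Assume Conjecture \ref{conj:BMY}. If $(Y,\can)$ has a rational homology ball symplectic filling, then $Y$ is $\Sigma(3,4,5)$, $\Sigma(2,5,7)$ or $Y_k$ with $k\leq5$. If the filling is Stein, then $Y$ is one of
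\[\Sigma(3,4,5),\hspace{0.5cm}\Sigma(2,5,7),\hspace{0.5cm}\Sigma(2,3,13),\hspace{0.5cm}\Sigma(2,3,25)\:.\]
\item Assume only that $b_2^+$ is bounded on closed simply connected symplectic $4$-manifolds with $b_2^-\leq19$. Then $(Y,\can)$ has a rational homology ball Stein filling for only finitely many $Y$.
\end{enumerate}
\end{cor}

The four manifolds displayed in (1) all bound smooth contractible manifolds. We stress what is not achieved here. Theorems \ref{teo:main} and \ref{teo:Stein} are unconditional implications, but we prove neither hypothesis of Corollary \ref{cor:list}. Hence this paper does not decide Conjecture \ref{conj:Gompf} for any new Brieskorn sphere.

The first step of the proof inserts many copies of $W$ into an elliptic surface, which leaves a symplectic sphere whose square is very negative when $k$ is large. In a complex surface such a sphere would contradict Miyaoka's inequality \cite{Miyaoka}. The same step has a smooth consequence, which links the family $Y_k$ to the lower bound for squares of spheres conjectured by Stipsicz and Szab\'o \cite{SSz}.

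\begin{prop}\label{prop:smooth}
If $Y_k$ bounds a smooth contractible $4$-manifold, then some homotopy $K3$ surface contains a smoothly embedded sphere of square $-11k-2$.
\end{prop}

The second step turns the negative sphere into signature. A \emph{nodal sphere} is a symplectically immersed sphere whose only singularity is one positive transverse double point. For $m\geq3$, an \emph{$I_m$-cycle} is a cyclic chain of $m$ embedded symplectic spheres of square $-2$, in which consecutive spheres meet once, transversely and positively, and the others are disjoint.

\begin{prop}\label{prop:glue}
Let $Z_1$ and $Z_2$ be closed connected symplectic $4$-manifolds and $m\geq3$. Suppose that $Z_1$ contains a nodal sphere $D$ with $[D]^2=-m$, and that $Z_2$ contains an $I_m$-cycle $C$. Then there is a closed connected symplectic $4$-manifold $X$ such that
\[\chi(X)=\chi(Z_1)+\chi(Z_2)-m\:,\hspace{0.5cm}\sigma(X)=\sigma(Z_1)+\sigma(Z_2)+m\:,\hspace{0.5cm}b_2^+(X)\geq b_2^+(Z_1)+b_2^+(Z_2)\:.\]
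The construction modifies $Z_1$ and $Z_2$ only in arbitrarily small neighbourhoods of $D$ and $C$. If $Z_1\setminus D$ and $Z_2$ are simply connected, then so is $X$.
\end{prop}

After blowing up, $D$ and $C$ become the resolution cycles of two dual cusp singularities, as in Hirzebruch's work \cite{Hirzebruch}. We join their complements through the Liouville domain with two boundary components due to Geiges \cite{Geiges} and Mitsumatsu \cite{Mitsumatsu}. The idea of gluing along dual cusp links is not ours: it is used in \cite{KKMM} to decompose the $K3$ surface. We apply Proposition \ref{prop:glue} to the following elliptic surfaces; see \cite{Shioda1} for (1) and \cite{Stothers,Shioda2} for (2).

\begin{teo}[Shioda, Stothers]\label{teo:Shioda}\leavevmode
\begin{enumerate}
\item For every $m\geq3$ there is a relatively minimal projective elliptic surface which has singular fibres, all of them of type $I_m$; namely, the elliptic modular surface of level $m$.
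\item For every $q\geq1$ there is a relatively minimal projective elliptic surface over $\C P^1$, with a section and with $\chi=12q$, which has a fibre of type $I_{10q-1}$.
\end{enumerate}
\end{teo}

\section{Negative spheres from symplectic fillings}
For a compact oriented $4$-manifold we set $\delta=\chi-3\sigma$. On closed symplectic manifolds $\delta=4(9\chi_h-c_1^2)$, so Conjecture \ref{conj:BMY} asserts that $\delta\geq0$. A relatively minimal elliptic surface has $c_1^2=0$, hence $\sigma=-\frac23\chi$ and $\delta=3\chi$.

We use three known facts.
\begin{itemize}
\item[(a)] A positive transverse intersection of symplectic surfaces can be made $\omega$-orthogonal by a small isotopy \cite[Lemma 2.3]{Gompf2}, and it can then be smoothed symplectically.
\item[(b)] A configuration of $\omega$-orthogonal symplectic surfaces has a neighbourhood determined, up to symplectomorphism, by its graph and by the genera, squares and areas of the surfaces. If the configuration is negative-definite, then it has arbitrarily small regular neighbourhoods with convex boundary \cite{GS}.
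\item[(c)] Up to isotopy, the only fillable contact structures on $Y_k$ are $\can$ and its conjugate \cite{MT1}, \cite[Proposition 1.7]{ACM}. Complex conjugation exchanges them, so they are contactomorphic.
\end{itemize}

\begin{lemma}\label{lemma:sphere}
Let $W$ be a symplectic filling of $Y_k$, and let $n\geq1$ and $1\leq N\leq6n-2$. There is a closed connected symplectic $4$-manifold $Z$, containing a nodal sphere $D$, such that
\[\chi(Z)=12n+N(\chi(W)-1)\:,\hspace{0.6cm}\sigma(Z)=-8n+N\sigma(W)\:,\hspace{0.6cm}[D]^2=2-n-kN\:.\]
If $W$ is Stein then $Z\setminus D$ is simply connected.
\end{lemma}
\begin{proof}
Let $E(n)$ be the elliptic surface $y^2=x^3+b(t)$, where $b$ has degree $6n$ and simple roots. It has $\chi=12n$, $\sigma=-8n$ and a section $S$ of square $-n$. Its singular fibres $F_1,...,F_{6n}$ are cuspidal rational curves.

Fix $i\leq N$. We blow up the point $S\cap F_i$, and then $k-1$ more times the point where the proper transform of $S$ meets the newest exceptional curve. The fibre $F_i$ becomes a cuspidal curve of square $-1$, followed by a chain of $k-1$ spheres of square $-2$ and by a last exceptional sphere $G_i$. Among these curves only $G_i$ meets the proper transform of $S$. Three further blow-ups resolve the cusp. Let $P_i$ be the total transform of $F_i$ with $G_i$ omitted. It is a negative-definite star-shaped configuration of $k+3$ spheres, with centre $-1$ and legs
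\[(-2)\:,\hspace{0.6cm}(-3)\:,\hspace{0.6cm}(-7,\underbrace{-2,...,-2}_{k-1})\:.\]
This is the standard graph of $Y_k$. Doing the same for $i=1,...,N$ gives a projective surface $Z_0$. In it the proper transform $\widetilde S$ of $S$ is a sphere of square $-n-kN$, disjoint from every $P_i$.

Choose a K\"ahler form on $Z_0$. By (a) and (b) the configurations $P_i$ have small disjoint neighbourhoods $\nu P_i$ with convex boundary $Y_k$. By (c) each $\partial\nu P_i$ is contactomorphic to $\partial W$. We remove each $\nu P_i$ and glue in a copy of $W$, after rescaling its form and adding a piece of the symplectisation. Call the resulting symplectic manifold $Z$. For each $i$ we performed $k+3$ blow-ups and removed a piece with $\chi=k+4$ and $\sigma=-k-3$. The formulas for $\chi(Z)$ and $\sigma(Z)$ follow by additivity.

The fibres $F=F_{6n}$ and $F'=F_{6n-1}$ have not been touched. In local holomorphic coordinates the cusp of $F$ is parametrised by $s\mapsto(s^2,s^3)$. We replace it by $s\mapsto(s^2,s^3-\epsilon^2s\rho(|s|))$, where $\rho$ is a cut-off function equal to $1$ near $0$. For small $\epsilon$ the new curve is holomorphic where $\rho=1$, with one node at $s=\pm\epsilon$, and elsewhere it is $C^1$-close to an embedded part of $F$. Hence it is a nodal sphere of square zero, and it meets $\widetilde S$ once. Smoothing this intersection gives a nodal sphere $D\subset Z$ with $[D]^2=[\widetilde S]^2+2$.

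We now show that $Z^\circ=Z_0\setminus\bigcup P_i$ is simply connected. The complement of all the singular fibres in $E(n)$ is a torus bundle with a section over a punctured sphere. Its fundamental group is thus generated by loops in a smooth fibre and loops in $S$. This bundle is obtained from $Z^\circ$ by deleting complex curves, so its fundamental group surjects onto $\pi_1(Z^\circ)$. Loops in a smooth fibre can be moved into a regular neighbourhood of $F'$, which is simply connected. Loops in $S$ contract in the sphere $\widetilde S\subset Z^\circ$. Therefore $\pi_1(Z^\circ)=1$.

If $W$ is Stein then it has no handles of index greater than $2$, so $\pi_1(\partial W)\to\pi_1(W)$ is onto, and van Kampen's theorem gives $\pi_1(Z)=1$. It follows that $\pi_1(Z\setminus D)$ is normally generated by a meridian of $D$. The fibre $F'$ is a topological sphere meeting $D$ transversely in one point, so this meridian is null-homotopic in $Z\setminus D$.
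\end{proof}

We can now prove the main results, postponing Proposition \ref{prop:glue} to the last section.

\begin{proof}[Proof of Theorem \ref{teo:main}]
Apply Lemma \ref{lemma:sphere} with $N=6n-2$, and put $m=n+kN-2=-[D]^2$. Since $\delta(Z)=36n+N(\delta(W)-1)$ and $n=(N+2)/6$, we get
\begin{equation}\label{eq:defect}
\delta(Z)-m=N\left(\delta(W)-k+\frac{29}{6}\right)+\frac{41}{3}\:.
\end{equation}
The bracket is negative by hypothesis. Hence for $n$ large we have $\delta(Z)<m$ and $m\geq3$.

Let $M$ be the surface of Theorem \ref{teo:Shioda} (1) for this $m$, and let $c\geq1$ be the number of its singular fibres. Then $\chi(M)=cm$, so $\delta(M)=3cm$. The singular fibres are disjoint $I_m$-cycles for any K\"ahler form. We apply Proposition \ref{prop:glue} once for each of them, using a new copy of $Z$ each time; this is possible because the construction is local. Every application changes $\delta$ by $\delta(Z)-4m$. The final manifold $X$ therefore satisfies
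\[\delta(X)=3cm+c(\delta(Z)-4m)=c(\delta(Z)-m)<0\:,\]
that is $c_1^2(X)>9\chi_h(X)$. Moreover $b_2^+(X)\geq b_2^+(M)+b_2^+(Z)\geq2$, because both manifolds are closed and symplectic.

A rational homology ball has $\delta(W)=1$, and $1<k-\frac{29}{6}$ holds for every $k\geq6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:Stein}]
Let $n$ and $N$ be as in Lemma \ref{lemma:sphere}. Since $W$ is a Stein rational homology ball, we have $\chi(Z)=12n$ and $\sigma(Z)=-8n$, and $Z\setminus D$ is simply connected. Write
\[n+kN-1+j=10q\hspace{0.6cm}\text{with}\hspace{0.6cm}0\leq j\leq9\:.\]
Let $Z_1$ be the blow-up of $Z$ at $j$ smooth points of $D$. The proper transform of $D$ is a nodal sphere of square $-(10q-1)$. Its complement is still simply connected, because deleting the exceptional spheres from it gives back $Z\setminus D$.

Let $Z_2$ be the surface of Theorem \ref{teo:Shioda} (2). It is simply connected, being an elliptic surface over $\C P^1$ with a section and a singular fibre. Proposition \ref{prop:glue} with $m=10q-1$ gives a closed simply connected symplectic manifold $X$ with
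\[\chi(X)=12n+j+2q+1\hspace{0.6cm}\text{and}\hspace{0.6cm}\sigma(X)=-8n-j+2q-1\:.\]
Equivalently,
\begin{equation}\label{eq:Betti}
b_2^+(X)=2n+2q-1\hspace{0.6cm}\text{and}\hspace{0.6cm}b_2^-(X)=10n+j\:.
\end{equation}
For $n=N=1$ we have $q=\lceil k/10\rceil$ and $j=10q-k$, which proves the first claim.

By \eqref{eq:Betti}, the inequality $b_2^+(X)>2b_2^-(X)+1$ is equivalent to $q>9n+j+1$. If $k\geq15$ and $N=6n-2$, then $10q\geq n+15N-1=91n-31$. For $n=132$ this gives $q>9n+10\geq9n+j+1$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:list}]
By Theorem \ref{teo:ACM} we only need to consider the manifolds $Y_k$. Under Conjecture \ref{conj:BMY}, Theorem \ref{teo:main} forces $k\leq5$. A Stein rational homology ball bounded by $Y_k$ is an integral homology ball \cite[Lemma 1.2]{ACM}, and the Rokhlin invariant of $Y_k$ is $k$ modulo $2$. Hence in the Stein case $k$ is $2$ or $4$, which proves (1). Part (2) follows from the first claim of Theorem \ref{teo:Stein}.
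\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
The Rokhlin invariant shows that $k$ is even. Construct $Z_0$ as in the proof of Lemma \ref{lemma:sphere} with $n=2$ and $N=11$, and replace each $\nu P_i$ smoothly by the contractible manifold. One cuspidal fibre is untouched, so $Z^\circ$ is simply connected as before, and so is the resulting closed manifold $Z$. It has $\chi=24$ and $\sigma=-16$, and it contains the sphere $\widetilde S$ of square $-2-11k$.

It remains to see that the intersection form of $Z$ is even. The group $H_2(Z)$ is the orthogonal complement in $H_2(Z_0)$ of the spheres in the $P_i$. Let $f$ be the fibre class, and let $e_{i1},...,e_{ik}$ be the total exceptional classes of the first $k$ blow-ups on $F_i$. The spheres of $P_i$ span the classes $f-e_{il}$ and the three exceptional classes which resolve the cusp. The canonical class $K$ of $Z_0$ is the sum of all the exceptional classes, as $E(2)$ has trivial canonical class. For $x\in H_2(Z)$ we thus have $x^2\equiv K\cdot x=11k\,(f\cdot x)\equiv0$ modulo $2$.
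\end{proof}

\section{Proof of Proposition \ref{prop:glue}}
We first turn $D$ and $C$ into negative-definite cycles. We then realise both cycles over polygons in the same half-plane, and use the region between the two polygons to join their complements.

\subsection*{The two cycles}
By (a) we may assume that all intersections are $\omega$-orthogonal. In $Z_1$ we blow up the node of $D$, and then one of the two points where the proper transform meets the exceptional sphere. The total transform of $D$ is a cycle $C_1\subset\widetilde Z_1$ of three spheres, with squares
\[(-m-5,\,-1,\,-2)\:.\]
It is negative-definite, since its components span the lattice $\langle-m\rangle\oplus\langle-1\rangle\oplus\langle-1\rangle$. In $Z_2$ we blow up one smooth point of $C$. The proper transform of $C$ is a cycle $C_2\subset\widetilde Z_2$ of $m$ spheres, with squares
\[(-3,\,-2,...,-2)\:.\]
It is also negative-definite: the form of an $I_m$-cycle is negative semi-definite with kernel spanned by the sum of the components, and we have lowered one diagonal entry.

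Consider the matrix
\[A=\begin{pmatrix}m+1&m\\1&1\end{pmatrix}\in SL(2,\Z)\:,\]
which has trace $m+2$ and eigenvalues $\lambda^{\pm1}$ with $\lambda>1$. Put $u_j=A^j(1,0)$, so that $u_{j-1}+u_{j+1}=(m+2)u_j$. We define two bi-infinite sequences in $\Z^2$:
\[v^1_{3j}=u_j\:,\hspace{0.6cm}v^1_{3j+1}=2u_j+u_{j+1}\:,\hspace{0.6cm}v^1_{3j+2}=u_j+u_{j+1}\:,\]
\[v^2_i=(i,1)\hspace{0.3cm}\text{for }0\leq i\leq m\:,\hspace{0.6cm}v^2_{i+m}=Av^2_i\hspace{0.3cm}\text{for every }i\:.\]
The second definition is consistent because $A(0,1)=(m,1)$, and it gives $v^2_{-1}=(-1,2)$. Let $r_1=3$ and $r_2=m$. A direct computation shows that, for $\alpha=1,2$,
\begin{equation}\label{eq:fan}
v^\alpha_{i+r_\alpha}=Av^\alpha_i\:,\hspace{0.6cm}\det(v^\alpha_i,v^\alpha_{i+1})=(-1)^{\alpha+1}\:,\hspace{0.6cm}v^\alpha_{i-1}+v^\alpha_{i+1}=e^\alpha_iv^\alpha_i\:,
\end{equation}
where $-e_i^\alpha$ is the square of the $i$-th sphere of $C_\alpha$, with $i$ taken modulo $r_\alpha$.

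The entries of $A$ are positive, so the eigenvectors for $\lambda$ and $\lambda^{-1}$ can be written as $\zeta_+=(1,s)$ and $\zeta_-=(-1,s')$ with $s,s'>0$. We have
\[(s+s')\,(1,0)=s'\zeta_+-s\zeta_-\hspace{0.6cm}\text{and}\hspace{0.6cm}(s+s')\,(0,1)=\zeta_++\zeta_-\:.\]
Hence all the $v^1_i$ lie in the open cone spanned by $\zeta_+$ and $-\zeta_-$, while all the $v^2_i$ lie in the open cone spanned by $\zeta_+$ and $\zeta_-$.

\subsection*{Toric models}
Give $(\R^2)^*\times\R^2/\Z^2$ the form $dp_1\wedge d\theta_1+dp_2\wedge d\theta_2$. The map $(p,\theta)\mapsto((A^{-1})^Tp,A\theta)$ preserves it, and we denote this map by $A$ as well. In the coordinates $x=\langle p,\zeta_-\rangle$ and $y=\langle p,\zeta_+\rangle$ it acts on $(\R^2)^*$ by $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$. The action on the half-plane $H=\{y>0\}$ is free and properly discontinuous, and $H/A$ is an open annulus.

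Fix $\alpha$ and omit it from the notation for a moment. Let $\ell_i>0$ be the area of the $i$-th sphere of the cycle. By definiteness there is a unique $r$-periodic sequence $(z_i)$ with
\begin{equation}\label{eq:area}
e_iz_i-z_{i-1}-z_{i+1}=\ell_i\:.
\end{equation}
Every $z_i$ is positive. To see this, write \eqref{eq:area} as $Bz=\ell$, where $B$ is positive-definite with non-positive off-diagonal entries, and split $z=z^+-z^-$ into its positive and negative parts. Then
\[0\leq z^-\cdot\ell=z^-\cdot Bz^+-z^-\cdot Bz^-\leq-z^-\cdot Bz^-\:,\]
so $z^-=0$, and \eqref{eq:area} gives $e_iz_i\geq\ell_i>0$.

We now define the $A$-invariant convex region
\[\Delta=\{p\:|\:\langle p,v_i\rangle\geq z_i\text{ for every }i\in\Z\}\:.\]
Move along the line $\langle p,v_i\rangle=z_i$ from its intersection with the line of index $i-1$ to its intersection with the line of index $i+1$. By \eqref{eq:fan}, the function $\langle p,v_{i+1}\rangle$ changes from $e_iz_i-z_{i-1}$ to $z_{i+1}$, so it decreases by $\ell_i$. The normals $v_i$ turn monotonically inside a cone of angle less than $\pi$. Therefore $\Delta$ is a Delzant polygon with infinitely many edges, whose $i$-th edge has inward normal $v_i$ and affine length $\ell_i$.

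Letting $j\to\pm\infty$ in $\langle p,A^jv_0\rangle\geq z_0>0$, and using the description of the two cones above, we find
\[\Delta_1\subset\{x<0,\ y>0\}\hspace{0.6cm}\text{and}\hspace{0.6cm}\Delta_2\subset\{x>0,\ y>0\}\:.\]
For $p$ in the corresponding open quadrant, the numbers $\langle p,v_i\rangle$ are positive and tend to infinity as $|i|\to\infty$. Thus the ray through $p$ meets $\partial\Delta$ exactly once. It follows that $\partial\Delta_1/A$ and $\partial\Delta_2/A$ are disjoint essential circles in $H/A$, and they cobound a compact annulus.

Let $V_\alpha$ be the quotient by $A$ of the toric symplectic manifold with moment polygon $\Delta_\alpha$. The edges give a cycle of $\omega$-orthogonal spheres in $V_\alpha$, with squares $-e_i^\alpha$ and areas $\ell_i^\alpha$. The complement of this cycle is $(\operatorname{int}\Delta_\alpha\times T^2)/A$. Since the $z_i$ are positive, the dilated polygon $\Delta'_\alpha=(1+\epsilon)\Delta_\alpha$ lies in the interior of $\Delta_\alpha$. The part of $V_\alpha$ over $\Delta_\alpha\setminus\Delta'_\alpha$ is a regular neighbourhood of the cycle, and it shrinks to the cycle as $\epsilon\to0$. By (b), for $\epsilon$ small it is symplectomorphic to a neighbourhood $\nu C_\alpha$ of $C_\alpha$ in $\widetilde Z_\alpha$. We obtain symplectic identifications
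\begin{equation}\label{eq:collar}
\nu C_\alpha\setminus C_\alpha\cong\big((\operatorname{int}\Delta_\alpha\setminus\Delta'_\alpha)\times T^2\big)/A\:.
\end{equation}

\subsection*{Gluing}
The symplectic manifold
\[L=\big((H\setminus(\Delta'_1\cup\Delta'_2))\times T^2\big)/A\]
is diffeomorphic to the product of an open interval with a torus bundle over the circle; it is the interior of a Geiges-Mitsumatsu domain. The right-hand sides of \eqref{eq:collar} are collars of its two ends. We use these identifications to form
\[X=(\widetilde Z_1\setminus C_1)\cup L\cup(\widetilde Z_2\setminus C_2)\:.\]
In each collar, the side approaching $\partial\Delta_\alpha$ is the end of $\widetilde Z_\alpha\setminus C_\alpha$ and is interior to $L$. The side approaching $\partial\Delta'_\alpha$ is an end of $L$ and is interior to $\widetilde Z_\alpha\setminus C_\alpha$. Hence $X$ is a closed connected symplectic manifold. All the changes take place near $D$ and $C$.

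Smoothly, $X$ is the union of $X_1=\widetilde Z_1\setminus\nu C_1$ and $X_2=\widetilde Z_2\setminus\nu C_2$ along their boundaries. A regular neighbourhood of a negative-definite cycle of $r$ spheres has $\chi=r$ and $\sigma=-r$. Taking the three blow-ups into account, we get
\[\chi(X_1)=\chi(Z_1)-1\:,\hspace{0.6cm}\sigma(X_1)=\sigma(Z_1)+1\:,\]
\[\chi(X_2)=\chi(Z_2)+1-m\:,\hspace{0.6cm}\sigma(X_2)=\sigma(Z_2)-1+m\:.\]
Adding these gives the formulas for $\chi(X)$ and $\sigma(X)$.

Since $C_\alpha$ is negative-definite, the orthogonal complement of its components in $H_2(\widetilde Z_\alpha;\R)$ contains a positive-definite subspace of dimension $b_2^+(Z_\alpha)$. By the exact sequence of the pair $(\widetilde Z_\alpha,X_\alpha)$, the classes in this complement are represented in $X_\alpha$. This proves that $b_2^+(X)\geq b_2^+(Z_1)+b_2^+(Z_2)$.

Finally, suppose that $Z_1\setminus D$ and $Z_2$ are simply connected. As $C_1$ is the total transform of $D$, the manifold $X_1$ is homotopy equivalent to $Z_1\setminus D$, so it is simply connected. By van Kampen's theorem, $\pi_1(X)$ is then the quotient of $\pi_1(X_2)$ by the normal closure of the image of $\pi_1(\partial X_2)$. The group $\pi_1(X_2)$ is normally generated by the meridians of the spheres of $C_2$, because $\widetilde Z_2$ is simply connected. These meridians lie in $\partial X_2$, and therefore $\pi_1(X)=1$. \qed

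\begin{thebibliography}{99}
\bibitem{AK} S. Akbulut and R. Kirby, \emph{Mazur manifolds}, Michigan Math. J. \textbf{26} (1979).
\bibitem{AL} S. Akbulut and K. Larson, \emph{Brieskorn spheres bounding rational balls}, Proc. Amer. Math. Soc. \textbf{146} (2018).
\bibitem{ACM} A. Alfieri, A. Cavallo and I. Matkovi\v c, \emph{Brieskorn spheres and rational homology ball symplectic fillings}, arXiv:2605.13812.
\bibitem{Cavallo} A. Cavallo, \emph{Mazur manifolds and symplectic structures}, arXiv:2605.15095.
\bibitem{Fickle} H. C. Fickle, \emph{Knots, $\Z$-homology $3$-spheres and contractible $4$-manifolds}, Houston J. Math. \textbf{10} (1984).
\bibitem{FS} R. Fintushel and R. Stern, \emph{A $\mu$-invariant one homology $3$-sphere that bounds an orientable rational ball}, Contemp. Math. \textbf{35} (1984).
\bibitem{FHP} S. Fushida-Hardy, R. Harris and B. D. Park, \emph{Slope inequalities for the geography problem of spin symplectic $4$-manifolds}, arXiv:2608.25889.
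\bibitem{GS} D. Gay and A. Stipsicz, \emph{Symplectic surgeries and normal surface singularities}, Algebr. Geom. Topol. \textbf{9} (2009).
\bibitem{Geiges} H. Geiges, \emph{Examples of symplectic $4$-manifolds with disconnected boundary of contact type}, Bull. London Math. Soc. \textbf{27} (1995).
\bibitem{Gompf2} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995).
\bibitem{Gompf} R. Gompf, \emph{Smooth embeddings with Stein surface images}, J. Topol. \textbf{6} (2013).
\bibitem{Hirzebruch} F. Hirzebruch, \emph{Hilbert modular surfaces}, Enseign. Math. \textbf{19} (1973).
\bibitem{HL} J. Hom and T. Lidman, \emph{A note on positive-definite, symplectic four-manifolds}, J. Eur. Math. Soc. \textbf{21} (2019).
\bibitem{JP} W. Jo and J. Park, \emph{Topology of symplectic $4$-orbifolds with vanishing canonical class}, arXiv:2611.36363.
\bibitem{KKMM} N. Kasuya, H. Kodama, Y. Mitsumatsu and A. Mori, \emph{Lefschetz fibrations on the Milnor fibers of cusp and simple elliptic singularities}, preprint (2021).
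\bibitem{MT1} T. Mark and B. Tosun, \emph{Obstructing pseudoconvex embeddings and contractible Stein fillings for Brieskorn spheres}, Adv. Math. \textbf{335} (2018).
\bibitem{MT2} T. Mark and B. Tosun, \emph{On contact type hypersurfaces in $4$-space}, Invent. Math. \textbf{228} (2022).
\bibitem{Mitsumatsu} Y. Mitsumatsu, \emph{Anosov flows and non-Stein symplectic manifolds}, Ann. Inst. Fourier \textbf{45} (1995).
\bibitem{Miyaoka} Y. Miyaoka, \emph{The maximal number of quotient singularities on surfaces with given numerical invariants}, Math. Ann. \textbf{268} (1984).
\bibitem{OO} H. Ohta and K. Ono, \emph{Simple singularities and topology of symplectically filling $4$-manifold}, Comment. Math. Helv. \textbf{74} (1999).
\bibitem{Shioda1} T. Shioda, \emph{On elliptic modular surfaces}, J. Math. Soc. Japan \textbf{24} (1972).
\bibitem{Shioda2} T. Shioda, \emph{Elliptic surfaces and Davenport-Stothers triples}, Comment. Math. Univ. St. Pauli \textbf{54} (2005).
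\bibitem{SSz} A. Stipsicz and Z. Szab\'o, \emph{On negative spheres in elliptic surfaces}, preprint (2021).
\bibitem{Stothers} W. W. Stothers, \emph{Polynomial identities and Hauptmoduln}, Quart. J. Math. Oxford \textbf{32} (1981).
\bibitem{Yasui} K. Yasui, \emph{Geometrically simply connected $4$-manifolds and stable cohomotopy Seiberg-Witten invariants}, Geom. Topol. \textbf{23} (2019).
\end{thebibliography}
\end{document}
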